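\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Galois groupoid of the Painlev\'e equations for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop a lower bound criterion for the Galois groupoid of an area preserving differential equation of order two. It is obtained by specializing the generic solution to a formal solution, which need not be algebraic or convergent. As an application we determine the Galois groupoid of the Painlev\'e equations $\mathrm{P_I}$ to $\mathrm{P_V}$ for every value of the parameters at which they are not solvable by quadratures. It is always as large as the invariant area form permits. Previously this was known for $\mathrm{P_I}$, for very general parameters and for some special parameters.
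\end{abstract}

\maketitle

\section*{Introduction}
Let $y''=R(t,y,y')$ be an algebraic differential equation which preserves an area form in the plane of initial conditions. Its Galois groupoid in the sense of B.~Malgrange \cite{Mal} records the algebraic partial differential equations which the general solution satisfies as a function of the initial conditions. The invariance of the area form is one of them, and we call the equation \emph{maximal} if there are no others (see Definition~\ref{def_max}). Which Painlev\'e equations are maximal? The question goes back to J.~Drach and P.~Painlev\'e and is one of the motivations for the nonlinear Galois theories of H.~Umemura \cite{Ume} and Malgrange. The classical irreducibility theorems do not answer it: they also hold in Picard's case of $\mathrm{P_{VI}}$, which is not maximal.

G.~Casale proved in \cite{Cas08} that $\mathrm{P_I}$ is maximal. S.~Cantat and F.~Loray showed in \cite{CL} that $\mathrm{P_{VI}}$ is maximal except in Picard's case. For the four remaining families only partial answers are known to us. Casale and J.-A.~Weil \cite{CW} treated $\mathrm{P_{II}}$ with $\alpha=0$ and certain equations $\mathrm{P_{III}}$, using variational equations along algebraic solutions. Casale and D.~Davy \cite{CD} proved maximality for parameters outside a countable union of proper subvarieties, using the degeneration to $\mathrm{P_I}$. This exceptional set is not explicit. The first method needs an algebraic solution and the second one has to move the parameters, so neither applies to an arbitrary given equation.

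For linear equations with indeterminate coefficients, M.~Seiss \cite{Seiss} bounds the Galois group from below by the group of a specialization. He compares the two groups by means of Taylor maps into rings of power series, and he reaches a suitable specialization by a transformation which proceeds along a grading. We follow this plan in the nonlinear setting. The parameters stay fixed, and the object which we specialize is the generic solution.

In the first part we consider a family of solutions $Z\in E[[a,b]]^2$ whose coefficients lie in an arbitrary differential extension $E$ of the base field $K$ without new constants. Every derivation $D$ of $E$ over $K$ moves $Z$ along a Hamiltonian vector field, with Hamiltonian $f_D\in E[[a,b]]$. We obtain the following result (see Theorem~\ref{thm_bound}).

\begin{theorem}[Specialization Bound]
The Lie algebra generated by the $f_D$ annihilates all differential invariants of the equation. If it satisfies no non-trivial linear partial differential equation, then the equation is maximal.
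\end{theorem}

Along an algebraic solution a bound of this kind is due to Casale \cite{Cas09}, and the use of Taylor maps in nonlinear Galois theory goes back to \cite{Ume}. The point here is that $D$ need not commute with $d/dt$. In this way every transcendental coefficient of $Z$, for instance a divergent series, contributes to the bound.

In the second part we apply the bound to formal solutions at $t=\infty$ and prove our main result.

\begin{theorem}\label{thm_main}
The following equations are maximal.
\begin{enumerate}
\item $\mathrm{P_I}$: $y''=6y^2+t$.
\vspace{1mm}
\item $\mathrm{P_{II}}$: $y''=2y^3+ty+\alpha$, for all $\alpha\in\C$.
\vspace{1mm}
\item $\mathrm{P_{III}}$: $\displaystyle y''=\frac{y'^2}{y}-\frac{y'}{t}+\frac{\alpha y^2+\beta}{t}+\gamma y^3+\frac{\delta}{y}$,\\[1mm]
for all parameters with $(\alpha,\gamma)\neq(0,0)$ and $(\beta,\delta)\neq(0,0)$.
\vspace{1mm}
\item $\mathrm{P_{IV}}$: $\displaystyle y''=\frac{y'^2}{2y}+\frac32y^3+4ty^2+2(t^2-\alpha)y+\frac{\beta}{y}$, for all $\alpha,\beta\in\C$.
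\vspace{1mm}
\item $\mathrm{P_V}$: $\displaystyle y''=\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)y'^2-\frac{y'}{t}+\frac{(y-1)^2}{t^2}\Bigl(\alpha y+\frac{\beta}{y}\Bigr)+\frac{\gamma y}{t}+\frac{\delta y(y+1)}{y-1}$,\\[1mm]
for all parameters with $(\gamma,\delta)\neq(0,0)$.
\end{enumerate}
\end{theorem}

The invariant area form is $\rho\,dy\wedge dy'$ with $\rho=1$, $1$, $t/y^2$, $1/y$ and $t/(y(y-1)^2)$ respectively. The restrictions in (3) and (5) are necessary. In the excluded cases the equation for $y/t$, $ty$ or $y$ is autonomous in $\log t$, and its energy is a rational first integral. Thus Theorem~\ref{thm_main} and \cite{CL} together decide the question for all Painlev\'e equations. Part (1) is Casale's theorem, which our argument reproves in a few lines. The theorem has the following concrete consequence.

\begin{corollary}\label{cor_main}
Let $y(t,a)$ be a holomorphic family of solutions of one of the equations in Theorem~\ref{thm_main}. Suppose that $y(t,0)$ and $y'(t,0)$ are algebraically independent over $\C(t)$ and that $\partial_ay(t,0)\neq0$. Then the functions
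\[
\partial_a^{\,j}y(t,0),\quad \partial_a^{\,j}y'(t,0)\qquad(j\geq0)
\]
are algebraically independent over $\C(t)$. For every $k\geq1$ the variational equation of order $k$ along $y(t,0)$ has as its Galois group the group of all $k$-jets of area preserving transformations of $(\C^2,0)$.
\end{corollary}

The proof of Theorem~\ref{thm_main} is organized as follows. In Section~\ref{sec_trans} we bring an equation into a normal form at $t=\infty$. This normal form is due to K.~Takano \cite{Tak} and S.~Yoshida \cite{Yos} (see also \cite{Bit}), and we include the short formal argument. The idea that its symmetries should help to compute the Galois groupoid belongs to the programme of J.-P.~Ramis (see \cite{PR}). The normal form supplies the two Hamiltonians $ab$ and $(ab)^2$. By Section~\ref{sec_poisson}, any further Hamiltonian which is not a function of $ab$ forces maximality. In Sections~\ref{sec_12}--\ref{sec_5} we find one for each equation separately.

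No classification of Lie pseudogroups is needed. From the theory of the Painlev\'e equations we use the Painlev\'e property and, for $\mathrm{P_{III}}$ and $\mathrm{P_V}$, the B\"acklund transformations and the known conditions for algebraic solutions.

\section*{PART I\\ The Specialization Bound}

\section{Differential invariants}\label{sec_inv}
Let $K$ be a finite extension of $\C(t)$ and put $F=K(q,p)$. By a \emph{system} we mean equations
\begin{equation}\label{eq_system}
q'=P(q,p),\qquad p'=Q(q,p)\qquad(P,Q\in F)
\end{equation}
together with an invariant area form $\omega=\rho\,dq\wedge dp$. Thus $\rho\in F^\times$ and $\partial_t\rho+\partial_q(\rho P)+\partial_p(\rho Q)=0$.

Let $\Gamma_k$ be the group of $k$-jets of formal transformations of $(\C^2,0)$ which preserve $dx_1\wedge dx_2$. It is a connected linear algebraic group. A \emph{frame} is a formal map $r(x_1,x_2)$ to the $(q,p)$-plane with $r^*\omega=dx_1\wedge dx_2$. The $k$-jets of frames form a variety $R_k$ over $K$, which is a principal $\Gamma_k$-bundle over an open part of the plane. Its function field $F_k$ is generated over $K$ by the Taylor coefficients of $r$ of order at most $k$. Since $\omega$ is invariant, $d/dt$ extends uniquely to a derivation $\partial$ of $F_k$ for which $r$ solves \eqref{eq_system} up to order $k$.

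\begin{definition}\label{def_max}
A \textbf{differential invariant} of order $k$ is an element $c\in F_k$ with $\partial(c)=0$. The system is \textbf{maximal} if all its differential invariants lie in $\C$.
\end{definition}

We relate this to the Galois groupoid. Let $X$ be the vector field of \eqref{eq_system} on the threefold with function field $F$. Let $\Omega$ be the closed $2$-form with kernel $X$ which restricts to $\omega$ on the fibres of $t$. Over a dense open set, the Galois groupoid of $X$ consists of the jets which preserve all rational first integrals of the prolongations of $X$ to the frame bundles of the threefold (see \cite{Cas09,CD}). In particular its elements preserve $X$, $dt$ and $\Omega$.

\begin{proposition}\label{prop_meaning}
Suppose that the system is maximal.
\begin{enumerate}
\item The Galois groupoid consists, over a dense open set, of all jets of transformations which preserve $X$, $dt$ and $\Omega$.
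\item The coordinate ring $F[R_k]$ of the generic fibre of $R_k$ is a Picard-Vessiot ring over $F$ for the variational equation of order $k$, with Galois group $\Gamma_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Call a formal coordinate system $(x_0,x_1,x_2)$ on the threefold adapted if $X=\partial/\partial x_0$, $dt=dx_0$ and $\Omega=dx_1\wedge dx_2$. It is determined by its restriction to $x_0=0$. So the $k$-jets of adapted systems form $R_k$, and $X$ prolongs to $\partial$. Every frame of the threefold is $r\circ g$, where $r$ is adapted and $g$ is a jet of a transformation of $(\C^3,0)$. If $c$ is a first integral and $g$ is general, then $r\mapsto c(r\circ g)$ is a differential invariant and hence constant. A transformation which preserves $X$, $dt$ and $\Omega$ permutes the adapted systems. Therefore it preserves $c$.

(2) The coefficients of the monomials in the components of $r-r(0)$, truncated at order $k$, form a fundamental matrix of the variational equation of order $k$ in its linear form. They generate $F[R_k]$ over $F$, and the determinant of this matrix lies in $F$. Since $F_k$ has no new constants, $F[R_k]$ is a Picard-Vessiot ring by \cite[Proposition 1.22]{PS}. The group $\Gamma_k$ acts on $F_k$ by differential automorphisms with fixed field $F$, and so it is the Galois group.
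\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}, assuming Theorem~\ref{thm_main}]
We have $\C(t,y(t,0),y'(t,0))\cong F$, which gives the second assertion. At a general time $t_0$ the curve of initial values $a\mapsto(y,y')(t_0,a)$ is immersed at $a=0$. We extend it to a holomorphic frame and solve the equation with these initial values. The Taylor coefficients of the solution define a differential $F$-homomorphism from $F[R_k]$ to the field of meromorphic germs at $t_0$. It is injective, since a Picard-Vessiot ring is simple. Finally, the $2k+2$ coefficients of $r(x_1,0)$ are algebraically independent on $R_k$, because every jet of an immersed curve extends to a frame.
\end{proof}

\begin{lemma}\label{lem_finite}
Suppose that two systems are transformed into each other by an algebraic change of the independent variable and a generically finite algebraic change of the dependent variables. If one of them is maximal, then so is the other.
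\end{lemma}
\begin{proof}
The two fields $F$ and $\tilde F$ have a common finite extension $F'$, on which the two derivations agree up to a factor which is algebraic over $\C(t)$. An algebraic extension of a differential field with constants $\C$ has constants $\C$. So if the first system is maximal, then $F'$ has constants $\C$. The quotient of the two area forms is a constant of $F'$, and after rescaling $x_1$ we may assume that it is $1$. Then the composita $F'F_k$ and $F'\tilde F_k$ coincide. This field is algebraic over $F_k$ and therefore has constants $\C$.
\end{proof}

\section{Taylor maps and the specialization bound}\label{sec_bound}
Let $E$ be a differential field extension of $K$ with constants $\C$. Derivations of $E$ act on $E[[a,b]]$ coefficientwise. For $f,g\in E[[a,b]]$ we write
\[
v_f=\partial_b(f)\,\partial_a-\partial_a(f)\,\partial_b,\qquad \{f,g\}=v_f(g),
\]
so that $[v_f,v_g]=v_{\{f,g\}}$. The word \emph{closed} refers to the $(a,b)$-adic topology.

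\begin{definition}
A \textbf{formal general solution} over $E$ is a solution $Z\in E[[a,b]]^2$ of \eqref{eq_system} such that $P$, $Q$, $\rho$ and $\rho^{-1}$ are regular at $Z(0,0)$ and $Z^*\omega=da\wedge db$.
\end{definition}

Let $D$ be any derivation of $E$ which vanishes on $K$. The Jacobian matrix of $Z$ is invertible, and so $DZ=v(Z)$ for a unique vector field $v$ with coefficients in $E[[a,b]]$. Applying $D$ to $Z^*\omega=da\wedge db$ shows that $v$ preserves $da\wedge db$. Hence there is a unique $f_D\in E[[a,b]]$ without constant term such that
\begin{equation}\label{eq_fD}
DZ=v_{f_D}(Z).
\end{equation}
We denote by $\mathfrak g(Z)$ the smallest closed $E$-subspace of $E[[a,b]]$ which contains all $f_D$ and is stable under the bracket.

The ring $B_k=E[[a,b]]\otimes_\C\C[\Gamma_k]$ is the coordinate ring of the bundle of $k$-frames $x\mapsto(a,b)+g(x)$, $g\in\Gamma_k$, of the formal $(a,b)$-plane. We let the derivations of $E$ act trivially on $\C[\Gamma_k]$. Composing such a frame with $Z$, we obtain the \emph{Taylor map}
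\[
\tau:\ r(x)\longmapsto Z\bigl((a,b)+g(x)\bigr),
\]
which sends the Taylor coefficients of $r$ to elements of $B_k$.

\begin{lemma}\label{lem_taylor}
The Taylor map defines an embedding $\tau:F_k\to\mathrm{Quot}(B_k)$ of differential fields over $K$. If $c$ is a differential invariant of order $k$, then $D(\tau(c))=0$ for every derivation $D$ of $E$ over $K$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the localization of $K[q,p]$ at the prime ideal of $Z(0,0)$. The map $\mathcal O\to E[[a,b]]$ given by $Z$ is injective, because the Jacobian of $Z$ is not zero. The pullback of the principal bundle $R_k$ along this map is trivialized by $Z$, that is, $\mathcal O[R_k]\otimes_{\mathcal O}E[[a,b]]\cong B_k$. Since $\mathcal O[R_k]$ is flat over $\mathcal O$, the map $\tau$ is injective and extends to the quotient fields. It commutes with $\partial$, as $Z$ is a solution.

Now $\mathrm{Quot}(B_k)$ is contained in the iterated Laurent series field $E(\Gamma_k)((a))((b))$, on which $\partial$ and $D$ act coefficientwise. The constants of $E(\Gamma_k)$ are $\C(\Gamma_k)$. So $\tau(c)$ lies in $\C(\Gamma_k)((a))((b))$, and $D$ vanishes on this field.
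\end{proof}

A vector field $v_f$ acts on frames by composition. This defines its prolongation $v_f^{(k)}$, an $E$-linear derivation of $B_k$, and prolongation respects brackets. The value of $v_f^{(k)}$ at a frame depends only on the $k$-jet of $v_f$ at the base point, and it identifies these jets with the tangent vectors of the frame bundle. Hence
\begin{equation}\label{eq_prolong}
v_f^{(k)}=\sum_{1\leq i+j\leq k+1}\partial_a^i\partial_b^j(f)\,\Delta_{ij},
\end{equation}
where the $\Delta_{ij}$ do not depend on $f$ and form a basis of the vector fields on the frame bundle.

\begin{theorem}\label{thm_bound}
Let $Z$ be a formal general solution over $E$ and let $c$ be a differential invariant of order $k$. Then $v_f^{(k)}(\tau(c))=0$ for all $f\in\mathfrak g(Z)$. If $c\notin\C$, then $\mathfrak g(Z)$ is annihilated by a nonzero linear differential operator in $\partial_a,\partial_b$ with coefficients in $E[[a,b]]$.
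\end{theorem}
\begin{proof}
Let $\mathfrak l$ be the set of all $f\in E[[a,b]]$ with $v_f^{(k)}(\tau(c))=0$. It is a Lie algebra over $E$. We insert \eqref{eq_prolong}, clear denominators and expand in a basis of $\C[\Gamma_k]$. This shows that $\mathfrak l$ is the common kernel of a set of linear differential operators with coefficients in $E[[a,b]]$. In particular $\mathfrak l$ is closed.

By \eqref{eq_fD} the two $K$-derivations $D\circ\tau$ and $v_{f_D}^{(k)}\circ\tau$ agree on the Taylor coefficients of $r$, and hence on $F_k$. Lemma~\ref{lem_taylor} now yields $f_D\in\mathfrak l$. Therefore $\mathfrak g(Z)\subseteq\mathfrak l$.

If all the above operators are zero, then $\Delta_{ij}(\tau(c))=0$ for all $i,j$. As the Jacobian matrix of $Z$ is invertible, the maps $\Delta_{ij}\circ\tau$ span the $K$-derivations from $F_k$ to $\mathrm{Quot}(B_k)$. So $c$ is algebraic over $K$, and being a constant it lies in $\C$.
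\end{proof}

\section{Poisson algebras containing a twist}\label{sec_poisson}
Put $I=ab$. The next lemma shows that three elements of $\mathfrak g(Z)$ suffice for an application of Theorem~\ref{thm_bound}.

\begin{lemma}\label{lem_poisson}
Let $\mathfrak g$ be a closed $E$-Lie subalgebra of $E[[a,b]]$ which contains $I$, $I^2$ and an element outside $E[[I]]$. Then no nonzero linear differential operator with coefficients in $E[[a,b]]$ annihilates $\mathfrak g$.
\end{lemma}
\begin{proof}
We have $\{I,a^ib^j\}=(i-j)a^ib^j$. Each eigencomponent of an element $f$ is a limit of polynomials in $\{I,\cdot\}$ applied to $f$. Since $\mathfrak g$ is closed, it contains the eigencomponents of its elements. After exchanging $a$ and $b$ if necessary, it therefore contains an element $a^mg(I)\neq0$ with $m>0$.

The bracket with $I^2$ multiplies this element by $2mI$. Hence $\mathfrak g$ contains $a^mg(I)E[[I]]$, and so $a^mI^k\in\mathfrak g$ for all large $k$. From
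\[
\{a^mI^j,a^mI^k\}=m(j-k)\,a^{2m}I^{j+k-1}
\]
we see that $2m$ has the same property as $m$. Thus the set $S$ of pairs $(i,j)$ with $a^ib^j\in\mathfrak g$ contains infinitely many points on each of the lines $i-j=2^nm$, $n\geq0$. No nonzero polynomial in two variables vanishes on $S$.

Let $L$ annihilate $\mathfrak g$. After multiplication by a monomial we can write $L=\sum l_{kn}\,(a\partial_a)^k(b\partial_b)^n$ with $l_{kn}\in E[[a,b]]$. Then $\sum l_{kn}\,i^kj^n=0$ for all $(i,j)\in S$, and so $L=0$.
\end{proof}

\section*{PART II\\ The Painlev\'e equations}

\section{The Transformation Lemma}\label{sec_trans}
In this section the independent variable is $s$, and we put $K=\C(s)$ and $\hat K=\C((1/s))$. We consider systems \eqref{eq_system} with
\begin{equation}\label{eq_div}
\partial_qP+\partial_pQ=-1/s,
\end{equation}
so that $\omega=s\,dq\wedge dp$ is invariant. Let $z_0=(q_0,p_0)\in\C^2$ and suppose that $P$ and $Q$ are regular at $(s,q,p)=(\infty,q_0,p_0)$. Near $z_0$ their values at $s=\infty$ are $\partial_ph$ and $-\partial_qh$ for a function $h$ with $h(z_0)=0$.

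Assume that $z_0$ is a non-degenerate critical point of $h$. Then the system has a unique solution $\hat z\in\C[[1/s]]^2$ with constant term $z_0$, since its coefficients are determined recursively. We call $\hat z$ the \emph{formal solution at $z_0$}. Moreover, there are formal coordinates $\xi,\eta$ at $z_0$ with $d\xi\wedge d\eta=dq\wedge dp$ in which $h$ is in Birkhoff normal form
\[
h=\lambda\,\xi\eta+\kappa\,(\xi\eta)^2+\dots\in\C[[\xi\eta]],\qquad\lambda\neq0.
\]
If $h=\lambda\xi\eta+\sum_{i+j\geq3}h_{ij}\xi^i\eta^j$ in some area preserving coordinates, then removing the cubic terms gives the classical formula
\begin{equation}\label{eq_kappa}
\kappa=h_{22}-\frac3\lambda\,(h_{30}h_{03}+h_{21}h_{12}).
\end{equation}

\begin{definition}
We call $z_0$ a \textbf{twist point} if it is a non-degenerate critical point of $h$ with $\kappa\neq0$.
\end{definition}

Most of our systems come from an equation
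\begin{equation}\label{eq_newton}
u''+\frac{u'}{s}=f(s,u),
\end{equation}
where $f$ is a Laurent polynomial in $q=u$ or in $q=e^u$ with coefficients in $\C[1/s]$. We take $p=u'$ or $p=u'/q$ respectively. Then $dq\wedge dp=du\wedge du'$ and \eqref{eq_div} holds.

\begin{lemma}\label{lem_newton}
Let $u_0$ be a zero of $f(\infty,u)$ at which $f$ is regular, and let $f_j$ be the $j$-th derivative of $f(\infty,u)$ at $u_0$. If $f_1\neq0$ and $5f_2^2-3f_1f_3\neq0$, then $u=u_0$, $u'=0$ is a twist point.
\end{lemma}
\begin{proof}
We have $h=\frac12u'^2-\int_{u_0}^uf(\infty,x)\,dx$. Choose $\lambda$ and $c$ with $\lambda^2=f_1$ and $2\lambda c^2=-1$, and put $u-u_0=c(\xi+\eta)$ and $u'=c\lambda(\xi-\eta)$. Then \eqref{eq_kappa} gives $48f_1^2\kappa=5f_2^2-3f_1f_3$.
\end{proof}

\begin{lemma}[Transformation Lemma]\label{lem_trans}
There are $\mu\in\C$ and
\[
\Psi=\sum\nolimits_{i,j\geq0}\Psi_{ij}\,\xi^i\eta^j\in\hat K[[\xi,\eta]]^2
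\]
with $\Psi_{00}=\hat z$ and $\Psi^*\omega=d\xi\wedge d\eta$ such that the substitution $(q,p)=\Psi(\xi,\eta)$ transforms the system into
\begin{equation}\label{eq_normal}
\xi'=\Bigl(\lambda+\frac{\mu+2\kappa\,\xi\eta}{s}\Bigr)\xi,\qquad
\eta'=-\Bigl(\lambda+\frac{\mu+2\kappa\,\xi\eta}{s}\Bigr)\eta .
\end{equation}
\end{lemma}
\begin{proof}
We start with coordinates in which $h$ is in Birkhoff normal form, and we use the notation $v_f$ for the variables $\xi,\eta$. By \eqref{eq_div} the system is the derivation
\[
X=\partial_s+v_G-s^{-1}\eta\,\partial_\eta
\]
of $\C[[1/s,\xi,\eta]]$, where $G\equiv h$ modulo $1/s$. We discard the terms of $G$ which depend only on $s$. Give $\xi$ and $\eta$ weight $1$ and give $1/s$ weight $2$. Then $G-\lambda\xi\eta$ has only terms of weight at least $3$.

Let $g$ be a term of $G$ which is a multiple of $s^{-k}\xi^i\eta^j$ with $i\neq j$, and choose it of smallest weight $m$. Then $k\geq1$. Put $w=g/(\lambda(i-j))$. The derivation $v_w$ raises weights by $m-2\geq1$. So $\exp(v_w)$ is an automorphism, which fixes $s$, preserves $d\xi\wedge d\eta$ and is the identity modulo $1/s$. We have $[v_w,v_{\lambda\xi\eta}]=-v_g$, and the bracket of $v_w$ with $\partial_s-s^{-1}\eta\partial_\eta$ has a Hamiltonian of weight $m+2$. Hence conjugation by $\exp(v_w)$ preserves the shape of $X$, removes $g$ and otherwise changes $G$ only in weights greater than $m$.

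There are finitely many monomials of each weight, and so the process converges. In the limit $G$ lies in $\C[[1/s,\xi\eta]]$ and is still congruent to $h$. The system now reads
\[
\xi'=n\xi,\qquad\eta'=-(n+1/s)\eta,
\]
where $n=n(s,\xi\eta)\equiv\lambda+2\kappa\xi\eta+\dots$ modulo $1/s$.

Next we replace $\eta$ by $\eta/s$. Then $\omega=d\xi\wedge d\eta$, and $J=\xi\eta$ is a first integral. We have
\[
n(s,J/s)=\lambda+\frac{\mu+2\kappa J}{s}+\partial_s(w)
\]
for some $\mu\in\C$ and $w\in s^{-1}\C[[1/s,J]]$. The area preserving substitution $(\xi,\eta)\mapsto(\xi e^{w},\eta e^{-w})$ removes the last term. The origin solves \eqref{eq_normal}, so $\Psi_{00}$ is a solution. It lies in $\C[[1/s]]^2$ and has constant term $z_0$, and hence it is $\hat z$.
\end{proof}

Let $E=\hat K(\epsilon,\ell)$ be the Picard-Vessiot field over $\hat K$ defined by
\[
\epsilon'=(\lambda+\mu/s)\,\epsilon,\qquad\ell'=1/s .
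\]
No nonzero integer multiple of $\lambda+\mu/s$ is a logarithmic derivative in $\hat K$, and $1/s$ is not a derivative in $\hat K$. So the Galois group maps onto both factors of $\mathbb G_m\times\mathbb G_a$ and is therefore the whole product. Thus $\epsilon$ and $\ell$ are algebraically independent over $\hat K$. Solving \eqref{eq_normal}, we obtain the formal general solution
\begin{equation}\label{eq_Z}
Z=\Psi\bigl(a\,\epsilon\exp(2\kappa\ell\,ab),\ b\,\epsilon^{-1}\exp(-2\kappa\ell\,ab)\bigr)\in E[[a,b]]^2 .
\end{equation}
From now on \emph{algebraic} means algebraic over $K$.

\begin{theorem}\label{thm_crit}
Let $z_0$ be a twist point and suppose that the system is not maximal. Then the following hold.
\begin{enumerate}
\item The formal solution $\hat z$ is algebraic.
\item The identity component of the Galois group over $K(\hat z)$ of the first variational equation along $\hat z$ is diagonalizable.
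\item There is $\epsilon_+\in E^\times$ with algebraic logarithmic derivative such that the system has a solution $\hat z+\sum_{i\geq1}A_i\,\epsilon_+^i\,a^i$ with algebraic vectors $A_i$ and $A_1\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq_Z}, the derivations $\epsilon\,\partial/\partial\epsilon$ and $\partial/\partial\ell$ of $E$ over $\hat K$ have the Hamiltonians $I$ and $\kappa I^2$. Since $\kappa\neq0$, Theorem~\ref{thm_bound} and Lemma~\ref{lem_poisson} imply that $\mathfrak g(Z)\subseteq E[[I]]$.

Let $D$ be any derivation of the abstract field $\hat K$ over $K$. We extend it to $E$ by $D\epsilon=D\ell=0$. Then $f_D=\varphi(I)$ for a power series $\varphi$, that is,
\[
DZ=\varphi'(I)\,(a\partial_a-b\partial_b)Z .
\]
Setting $b=0$ or $a=0$ in this identity, we get
\begin{equation}\label{eq_weights}
D\Psi_{i0}=i\,\varphi'(0)\,\Psi_{i0},\qquad D\Psi_{0j}=-j\,\varphi'(0)\,\Psi_{0j}.
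\end{equation}
An element of $\hat K$ which is killed by all derivations over $K$ is algebraic. The case $i=0$ therefore proves (1).

Let $\psi$ be a nonzero component of $\Psi_{10}$. By \eqref{eq_weights} the vectors $A_i=\Psi_{i0}/\psi^i$ are algebraic. With $\epsilon_+=\psi\epsilon$ we have $Z(a,0)=\hat z+\sum_{i\geq1} A_i\epsilon_+^ia^i$. The vector $A_1\epsilon_+$ solves the first variational equation, whose coefficients are algebraic by (1). Hence $\epsilon_+'/\epsilon_+$ is algebraic, which proves (3).

In the same way $\Psi_{01}\epsilon^{-1}$ is the product of an algebraic vector and an element with algebraic logarithmic derivative. These two solutions are linearly independent. So the variational equation becomes diagonal over a finite extension of $K$, and (2) follows.
\end{proof}

We will combine part (1) with the Painlev\'e property \cite{GLS}. The solutions of $\mathrm{P_I}$, $\mathrm{P_{II}}$ and $\mathrm{P_{IV}}$ are meromorphic on $\C$, and so their algebraic solutions are rational. The solutions of $\mathrm{P_{III}}$ and $\mathrm{P_V}$ are meromorphic on the universal cover of $\C^\times$. So an algebraic solution of these equations which lies in $\C((1/t))$ is rational. Changes of variables are justified throughout by Lemma~\ref{lem_finite}.

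\section{The first and the second equation}\label{sec_12}

\begin{theorem}
The equation $\mathrm{P_I}$ is maximal, and so is $\mathrm{P_{II}}$ for every $\alpha\in\C$.
\end{theorem}
\begin{proof}
The substitution $y=t^{1/2}u$, $s=\frac45t^{5/4}$ transforms $\mathrm{P_I}$ into \eqref{eq_newton} with
\[
f=6u^2+1+\frac{4u}{25s^2}.
\]
For $u_0^2=-1/6$ we have $f_1\neq0$, $f_2=12$ and $f_3=0$. The substitution $y=t^{1/2}u$, $s=\frac23t^{3/2}$ transforms $\mathrm{P_{II}}$ into \eqref{eq_newton} with
\[
f=2u^3+u+\frac{2\alpha}{3s}+\frac{u}{9s^2}.
\]
For $u_0^2=-1/2$ we have $f_1=-2$, $f_2^2=-72$ and $f_3=12$, so that $5f_2^2-3f_1f_3=-288$.

In both cases Lemma~\ref{lem_newton} gives a twist point. The corresponding formal solution $y=u_0t^{1/2}+\dots$ is not rational and hence not algebraic. We conclude with Theorem~\ref{thm_crit}(1).
\end{proof}

\section{The third equation}\label{sec_3}
Assume that $(\alpha,\gamma)\neq(0,0)$ and $(\beta,\delta)\neq(0,0)$. By scaling $y$ and $t$, and replacing $y$ by $1/y$ if necessary, we reach one of the following cases.
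\begin{itemize}
\item[($D_6$)] $\gamma=1$, $\delta=-1$.
\item[($D_7$)] $\gamma=0$, $\alpha=1$, $\delta=-1$.
\item[($D_8$)] $\gamma=\delta=0$, $\alpha=1$, $\beta=-1$.
\end{itemize}
We need the following known results (see \cite{GLS}, \cite{OKSO} and \cite[\S\S32.7(iii), 32.8(iii), 32.9(i)]{DLMF}).

\begin{proposition}\label{prop_known3}
\begin{enumerate}
\item In case $D_6$ there is a rational solution only if $\alpha+\beta\in4\Z$ or $\alpha-\beta\in4\Z$. The equations with parameters $(\alpha,\beta)$ and $(\alpha\pm2,\beta\pm2)$ are birationally equivalent for all four choices of the signs.
\item In case $D_7$ there is an algebraic solution only if $\beta\in2\Z$. The equations with parameters $\beta$ and $\beta+2$ are birationally equivalent.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm_3}
The equation $\mathrm{P_{III}}$ is maximal in each of the cases $D_6$, $D_7$ and $D_8$.
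\end{theorem}
\begin{proof}
The following substitutions lead to \eqref{eq_newton}:
\[
\begin{array}{llll}
D_6:& y=e^u,& s=t,& f=e^{2u}-e^{-2u}+(\alpha e^u+\beta e^{-u})/s,\\[1mm]
D_7:& y=t^{1/3}e^u,& s=\frac32t^{2/3},& f=e^u-e^{-2u}+3\beta e^{-u}/(2s),\\[1mm]
D_8:& y=e^u,& s=2t^{1/2},& f=e^u-e^{-u}.
\end{array}
\]
At $u_0=0$ the triple $(f_1,f_2,f_3)$ is $(4,0,16)$, $(3,-3,9)$ and $(2,0,2)$ respectively. In case $D_6$ it is $(-4,0,-16)$ at $u_0=\pi i/2$. By Lemma~\ref{lem_newton} all these points are twist points.

Suppose that the equation is not maximal. By Theorem~\ref{thm_crit}(1) it has an algebraic solution, which is rational in case $D_6$. By Proposition~\ref{prop_known3} we may then assume that $\beta=-\alpha$ or $\beta=\alpha$ in case $D_6$, and that $\beta=0$ in case $D_7$. Now the constant $u=u_0$ is a solution, where $u_0=\pi i/2$ in case $D_6$ with $\beta=\alpha$ and $u_0=0$ otherwise. By uniqueness it is the formal solution at this twist point. Its variational equation is
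\[
\Bigl(s\frac{d}{ds}\Bigr)^2v=s^2\,\partial_uf(s,u_0)\,v,
\]
and the coefficient on the right is a polynomial in $s$ without constant term. So $s=0$ is a regular singular point with exponents $0,0$, and the local monodromy is a non-trivial unipotent matrix. It lies in the identity component of the Galois group, which contradicts Theorem~\ref{thm_crit}(2).
\end{proof}

\section{The fourth equation}\label{sec_4}
The substitution $y=tu^2$, $s=t^2/2$ transforms $\mathrm{P_{IV}}$ into \eqref{eq_newton} with
\[
f=\frac34u^5+2u^3+u-\frac{\alpha u}{2s}+\frac{u+2\beta u^{-3}}{16s^2}.
\]
The triple $(f_1,f_2^2,f_3)$ is $(4,-648,-78)$ for $u_0^2=-2$ and $(-\frac43,-\frac83,-18)$ for $u_0^2=-\frac23$. So $5f_2^2-3f_1f_3$ equals $-2304$ and $-\frac{256}{3}$ respectively, and both points are twist points. Comparing coefficients in $\mathrm{P_{IV}}$, we find the corresponding formal solutions
\begin{align*}
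y_1&=-2t-\frac{\alpha}{t}+\Bigl(\frac14+\frac34\alpha^2+\frac18\beta\Bigr)\frac1{t^3}+\dots,\\
y_2&=-\frac23t+\frac{\alpha}{t}-\Bigl(\frac14+\frac34\alpha^2+\frac98\beta\Bigr)\frac1{t^3}+\dots.
\end{align*}

\begin{lemma}\label{lem_4}
The series $y_1$ and $y_2$ are not both rational.
\end{lemma}
\begin{proof}
At a pole $t_0$ a solution of $\mathrm{P_{IV}}$ satisfies $y+t=\pm(t-t_0)^{-1}+O(t-t_0)$. Hence $y$ has residue $\pm1$ and $t(y+t)^2$ has residue $1$ at $t_0$. For a rational solution, the coefficient of $1/t$ at infinity is therefore an integer for both of these functions. For $y_1$ and $y_2$ this means that $\alpha$ and
\[
N_1=-\frac{\alpha^2}{2}-\frac12-\frac\beta4,\qquad N_2=\frac{\alpha^2}{2}-\frac16-\frac{3\beta}4
\]
are integers. This is impossible, since $N_2-3N_1=2\alpha^2+\frac43$.
\end{proof}

\begin{theorem}
The equation $\mathrm{P_{IV}}$ is maximal for all $\alpha,\beta\in\C$.
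\end{theorem}
\begin{proof}
By Lemma~\ref{lem_4} one of the two formal solutions is not algebraic. We apply Theorem~\ref{thm_crit}(1) to its twist point.
\end{proof}

\section{The fifth equation}\label{sec_5}
If $\delta=0$ and $\gamma\neq0$, then after replacing $t$ by a multiple of $t^2$ the equation $\mathrm{P_V}$ is birationally equivalent to an equation $\mathrm{P_{III}}$ of type $D_6$ (see \cite{GLS} and \cite[\S32.7(vi)]{DLMF}). It is then maximal by Theorem~\ref{thm_3}. So we assume that $\delta\neq0$, and we scale $t$ such that $\delta=-1/2$.

Choose $a_0,a_1,a_2,a_3\in\C$ with sum $1$ such that
\[
\alpha=a_1^2/2,\qquad\beta=-a_3^2/2,\qquad\gamma=a_0-a_2 .
\]
Then $\mathrm{P_V}$ is the equation for $y=1-1/q$ which results from eliminating $p$ in
\begin{equation}\label{eq_5}
\begin{aligned}
q'&=q(q-1)(2p+1)+\frac{a_1-(a_1+a_3)q}{t},\\
p'&=-(2q-1)p(p+1)+\frac{(a_1+a_3-1)p-a_2}{t}.
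\end{aligned}
\end{equation}
This system satisfies \eqref{eq_div} with $s=t$, and $h=q(q-1)p(p+1)$ up to a constant.

\begin{lemma}\label{lem_5twist}
The points $(1,0)$ and $(\frac12,-\frac12)$ are twist points of \eqref{eq_5}.
\end{lemma}
\begin{proof}
With $\xi=q-1$ and $\eta=p$ we have $h=\xi\eta(1+\xi)(1+\eta)$, and \eqref{eq_kappa} gives $\kappa=-2$. With $x=q-\frac12$ and $w=p+\frac12$ we have $h=-\frac14(x^2+w^2)+x^2w^2$. Here there are no cubic terms. In coordinates which turn the quadratic part into $\lambda\xi\eta$, the term $x^2w^2$ is a nonzero multiple of $(\xi^2-\eta^2)^2$. So again $\kappa\neq0$.
\end{proof}

Part (1) of the next proposition is due to K.~Okamoto \cite{Oka} (see also \cite{NY}). Part (2) follows from the classification of A.~Kitaev, C.~Law and J.~McLeod \cite{KLM}. In the list of \cite[\S32.8(v)]{DLMF}, our condition (i) covers the cases (a) and (b), condition (ii) covers (c) and (d), and condition (iii) covers (e).

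\begin{proposition}\label{prop_known5}
\begin{enumerate}
\item The birational equivalence class of \eqref{eq_5} does not change if we permute $(a_0,a_1,a_2,a_3)$ cyclically, if we replace it by $(-a_0,a_1+a_0,a_2,a_3+a_0)$, or if we add an integer vector with sum zero.
\item If $\mathrm{P_V}$ has a rational solution, then the signs of $a_1$ and $a_3$ can be chosen such that one of the following holds:
\begin{itemize}
\item[(i)] one of $a_1,a_3$ and one of $a_0,a_2$ are integers;
\item[(ii)] $a_1-a_3$ and $a_0-a_2$ are integers with an even sum;
\item[(iii)] $a_1$ and $a_3$ lie in $\frac12+\Z$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem_5a}
If $a_1=a_2=0$ and $\mathrm{Re}(a_3)>0$, then \eqref{eq_5} is maximal.
\end{lemma}
\begin{proof}
The line $p=0$ is invariant, and on it $w=1/q$ satisfies $w'=(1+a_3/t)w-1$. So the formal solution at the twist point $(1,0)$ is given by $p=0$ and
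\[
1/q=\sum\nolimits_{k\geq0}(-1)^k\,a_3(a_3+1)\cdots(a_3+k-1)\,t^{-k}.
\]
This series diverges, and hence it is not algebraic. We apply Theorem~\ref{thm_crit}(1).
\end{proof}

\begin{lemma}\label{lem_5b}
If $a_1=a_3$ and $a_0=a_2$, then \eqref{eq_5} is maximal.
\end{lemma}
\begin{proof}
The formal solution at the twist point $(\frac12,-\frac12)$ is constant. With $\nu=2a_1$ and $2q-1=\sin\phi$ the system becomes
\begin{equation}\label{eq_phi}
\phi''+\frac{\phi'}{t}=\frac{\nu^2\sin\phi}{t^2\cos^3\phi}-\frac14\sin\phi\cos\phi .
\end{equation}
The variational equation along $\phi=0$ is Bessel's equation of order $\nu$ in the variable $t/2$. For $\nu\notin\frac12+\Z$ its Galois group is $\mathrm{SL}_2(\C)$ by \cite{Kol}, and Theorem~\ref{thm_crit}(2) shows that the system is maximal.

Let $\nu\in\frac12+\Z$. By Proposition~\ref{prop_known5}(1) we may change $\nu$ by an even integer, and $\mathrm{P_V}$ depends only on $\nu^2$. So we may assume that $\nu=\frac12$. For $\psi=t^{1/2}\phi$ equation \eqref{eq_phi} then reads
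\begin{equation}\label{eq_psi}
\psi''+\frac14\psi=\Bigl(\frac1{3t^3}+\frac1{6t}\Bigr)\psi^3+O(\psi^5).
\end{equation}
Suppose that the system is not maximal. Since $\phi$ is a power series in $2q-1$ with constant coefficients, Theorem~\ref{thm_crit}(3) gives a solution $\psi=\sum_{j\geq1}g_j\,\epsilon_+^j\,a^j$ of \eqref{eq_psi} with algebraic $g_j$. We have $g_1\neq0$, because the variation of $q$ determines that of $p$. Replacing $\epsilon_+$ by $g_1\epsilon_+$, we may assume that $g_1=1$.

The algebraic function $\sigma=\epsilon_+'/\epsilon_+$ satisfies $\sigma'+\sigma^2+\frac14=0$, and so $\sigma=\pm i/2$. Put $\psi_3=g_3\epsilon_+^3$. Then $\epsilon_+(\psi_3'-\sigma\psi_3)=g\,\epsilon_+^4$ for an algebraic function $g$, and the derivative of this expression is $\epsilon_+(\psi_3''+\frac14\psi_3)$. Hence the coefficient of $a^3$ in \eqref{eq_psi} yields
\[
g'+4\sigma g=\frac1{3t^3}+\frac1{6t}.
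\]
We expand $g$ at $t=0$ and multiply by $\exp(4\sigma t)$. The left side becomes the derivative of a Puiseux series, and so it has no term $1/t$. The right side has residue $\frac13\cdot\frac12(4\sigma)^2+\frac16=-\frac12$. This is a contradiction.
\end{proof}

\begin{theorem}
The equation $\mathrm{P_V}$ is maximal whenever $(\gamma,\delta)\neq(0,0)$.
\end{theorem}
\begin{proof}
We have already reduced to $\delta=-1/2$. Suppose that the equation is not maximal. By Lemma~\ref{lem_5twist} and Theorem~\ref{thm_crit}(1), the formal solution at $(\frac12,-\frac12)$ is algebraic. It gives a solution $y\in-1+t^{-1}\C[[1/t]]$ of $\mathrm{P_V}$, which is therefore rational. So we are in one of the cases of Proposition~\ref{prop_known5}(2), and we use the transformations of Proposition~\ref{prop_known5}(1).

In case (i) a cyclic permutation makes $a_1$ and $a_2$ integers. After a translation we have $a_1=a_2=0$ and $\mathrm{Re}(a_3)>0$, which contradicts Lemma~\ref{lem_5a}.

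In case (ii) the parity condition provides an integer vector with sum zero whose addition gives $a_1=a_3$ and $a_0=a_2$. This contradicts Lemma~\ref{lem_5b}.

In case (iii) we pass to $(-a_0,a_1+a_0,a_2,a_3+a_0)$. The two differences in (ii) become the integers $a_1-a_3$ and $a_1+a_3-1$, whose sum $2a_1-1$ is even. So we are back in case (ii).
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\end{document}
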